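\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{A short proof of the diffusion approximation\\ for costly defense traits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS 2020 subject classification:} 60K35, 60H10, 92D25}
\footnotetext{\emph{Key words and phrases:} costly defense, Lotka--Volterra equations,
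interacting Wright--Fisher diffusions, separation of time scales, Lyapunov function,
many-demes limit}}

\begin{abstract}
Hutzenthaler, Jordan and Metzler proved that, in a stochastic Lotka--Volterra model on
countably many demes, the frequencies of a costly defense trait converge to interacting
Wright--Fisher diffusions with frequency-dependent migration and resampling rates.
We give a short proof of this theorem under weaker assumptions.
A single second-moment bound decouples the demes, and each deme is then controlled, up to a
stopping time, by the square of Volterra's Lyapunov function.
Neither inverse moments nor stochastic averaging are needed.
We also give a short proof of their criterion for fixation in the many-demes limit.
\end{abstract}

\section{Introduction}

An animal that warns its neighbors of a predator pays for a service from which the whole
neighborhood profits. Within one deme such a trait is selected against. A deme with many
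defenders, however, supports more prey and sends out more migrants, so the trait may still
spread in a subdivided population. \citet{HJM}, henceforth HJM, made this precise in a
predator--prey model with two types of prey. Their main theorem identifies the limit of the
defender frequencies as the deme sizes, which are of order $N$, tend to infinity. For the
mean-field version of this limit they showed that defenders take over if the cost $\alpha$ of
defense is below an explicit threshold $\beta$. The limit equation was studied further by
\citet{HP2020}, and \citet{JHM2025} tested the threshold in simulations.

The limit theorem rests on a separation of time scales. The numbers $H$ of prey and $P$ of
predators relax quickly to an equilibrium that depends on the slowly moving defender frequency
$F$. The equation for $F$ contains $1/H$, and it involves infinitely many demes. HJM overcome
these two obstacles in three stages. They first bound the expectations of $(H+P)^4$, $1/H^2$,
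$P/H^2$, $1/P$ and $1/(PH)$ uniformly in time and in $N$. With these bounds they control the
remainder terms in It\^o's formula for a Lyapunov function summed over all demes. Finally,
an estimate based on the migration semigroup gives the compactness required by the
averaging theorem of \citet{Kurtz1992}. We know of no essentially different proof.

Diffusion limits with two time scales are classical; see, e.g., \citet{EN1980}. The method
closest to ours is that of \citet{Katzenberger1991}, who stops a semimartingale when it leaves
a compact set and uses a Lyapunov function to show that a large drift forces it onto a
manifold; see \citet{FSTT2025} for a recent application to structured populations. His theorem
is finite-dimensional. \citet{AP2026} allow general state spaces, but they assume that the
fast variables, and the slow part of the generator evaluated along them, converge in measure.
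In the present model this is the main point to be proved.

We borrow Katzenberger's localization and apply it to one deme at a time, which is possible
for two reasons. First, competition makes the population sizes square integrable in time,
uniformly in $N$. A given deme therefore feels all the others only through a drift that is
bounded in $L^2$. Second, such a drift cannot move the deme across the level sets of the
Lyapunov function $u$. To see this we apply It\^o's formula to $u^2$. For $u$ itself the error
is of order one, with a constant that grows with the stopping level, and this gives no useful
bound on the exit probability. For $u^2$ every error term carries a factor $u$ and is absorbed
by the restoring drift, up to a remainder of order $1/N$. So the deme stays in a compact set
with high probability, and there $1/H$ is bounded.

The function $u$ goes back to \citet{Volterra1931}; see also \citet{Goh1977}. From HJM we take
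its use with a frequency-dependent equilibrium, the change of variables in
Lemma~\ref{lem:HPF}, and the idea of adding prey and predators with weights that remove the
predation term. We use none of their lemmas. Our argument bypasses their auxiliary
mean-square rate for the approach to equilibrium (Theorem~2.2 in HJM; numbers refer to the
arXiv version), and we do not reprove that rate.

Section~\ref{sec:results} contains the model and the statements. The diffusion approximation
(Theorem~\ref{thm:main}) is proved in Section~\ref{sec:convergence}. Section~\ref{sec:longterm},
which is not needed for it, contains a short proof of the fixation criterion
(Theorem~\ref{thm:longterm}).

\subsection{Notation}
For a countable set $\D$, weights $\sigma\in(0,\infty)^\D$ and $z\in\R^\D$ we write
$\|z\|_\sigma:=\sum_{i\in\D}\sigma_i|z_i|$, and $l^1_\sigma$ is the space where this norm is
finite. Functions of $z$, such as $z^2$ and $|z|$, are taken coordinatewise. For a matrix $m$
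we put $(mz)(i):=\sum_{j\in\D}m(i,j)z_j$. We set $\sgn(0):=0$ and $\inf\emptyset:=\infty$.
The arrow $\Longrightarrow$ denotes convergence in distribution. The constants
$c_1,c_2,\ldots\in(0,\infty)$ never depend on $N$.

\section{Main results}\label{sec:results}
\subsection{Model}\label{sec:model}
Let $\D$ be a countable set of demes, let $m$ be a stochastic matrix on $\D$, and let
$\sigma\in(0,\infty)^\D$ and $c\in(0,\infty)$ satisfy
\begin{equation}\label{eq:sigma}
  \sum_{i\in\D}\sigma_i<\infty
  \qquad\text{and}\qquad
  \sum_{i\in\D}\sigma_im(i,j)\le c\sigma_j\quad\text{for all }j\in\D.
\end{equation}
Fix ecological parameters $\lambda,K,\delta,\nu,\gamma,\eta,\rho\in(0,\infty)$ with
$\rho<\eta$. For each $N\in\N$ fix nonnegative rates of migration $\kappa_H^N,\kappa_P^N$,
selection $\alpha^N$, branching $\beta_H^N,\beta_P^N$ and immigration $\iota_H^N,\iota_P^N$.
The masses of defenders, non-defenders and predators in deme $i$ at time $t$ are $A_t^N(i)$,
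$C_t^N(i)$ and $P_t^N(i)$. We put $H^N:=A^N+C^N$ and $F^N:=A^N/H^N$. With the arguments $t$
and $i$ omitted, the model of HJM reads
\begin{equation}\label{eq:ACP}
\begin{split}
  dA^N&=\Big[\kappa_H^N(mA^N-A^N)+A^N\big(\lambda-\tfrac{\lambda}{K}H^N-\delta P^N-\alpha^N\big)
        +\iota_H^NF^N\Big]dt+\sqrt{\beta_H^NA^N}\,dW^{A,N},\\
  dC^N&=\Big[\kappa_H^N(mC^N-C^N)+C^N\big(\lambda-\tfrac{\lambda}{K}H^N-\delta P^N\big)
        +\iota_H^N(1-F^N)\Big]dt+\sqrt{\beta_H^NC^N}\,dW^{C,N},\\
  dP^N&=\Big[\kappa_P^N(mP^N-P^N)+P^N\big(-\nu-\gamma P^N+\eta C^N+(\eta-\rho)A^N\big)
        +\iota_P^N\Big]dt+\sqrt{\beta_P^NP^N}\,dW^{P,N}.
\end{split}
\end{equation}
Here $W^{A,N}(i),W^{C,N}(i),W^{P,N}(i)$, $i\in\D$, are independent Brownian motions with
respect to a common filtration. The convention adopted where $H^N=0$ is immaterial, by
Lemma~\ref{lem:HPF}. Like HJM, we take as given an adapted solution with nonnegative continuous
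coordinates that lives in the Liggett--Spitzer space $l^1_\sigma$. Of the last property we
use only that almost surely
\begin{equation}\label{eq:state}
  \int_0^t\|H_s^N+P_s^N\|_\sigma\,ds<\infty\quad\text{for all }t\ge0.
\end{equation}

Define $a:=\frac{\lambda\gamma+\delta K\eta}{\delta K\rho}>1$,
$b:=\frac{\delta\rho}{\delta\nu+\lambda\gamma}$ and, for $x\in[0,1]$,
\begin{equation}\label{eq:hp}
  h_\infty(x):=\frac{1}{b(a-x)},\qquad
  p_\infty(x):=\frac{\lambda}{\delta}\Big(1-\frac{h_\infty(x)}{K}\Big).
\end{equation}
This is the Lotka--Volterra equilibrium at defender frequency $x$, that is,
\begin{equation}\label{eq:equilibrium}
  \tfrac{\lambda}{K}h_\infty(x)+\delta p_\infty(x)=\lambda,\qquad
  (\eta-\rho x)h_\infty(x)-\gamma p_\infty(x)=\nu.
\end{equation}
We have $p_\infty(x)>0$ if and only if $K(\eta-\rho x)>\nu$.

\subsection{Diffusion limit of the defender frequencies}
We require that predators persist at every defender frequency, that the rates indexed by $N$
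are of order $1/N$, and that the initial population sizes do not degenerate.

\begin{assumption}\label{ass}
The model of Section~\ref{sec:model} has the following properties.
\begin{itemize}
\item[(i)] $K(\eta-\rho)>\nu$.
\item[(ii)] $L:=\sup_{N}N\max\{\kappa_H^N,\kappa_P^N,\alpha^N,\beta_H^N,\beta_P^N,
  \iota_H^N,\iota_P^N\}<\infty$, and $2\iota_H^N\ge\beta_H^N$ for all $N$.
\item[(iii)] $\sup_N\E\|H_0^N+P_0^N\|_\sigma<\infty$, and for each $i\in\D$ the pairs
  $(H_0^N(i),P_0^N(i))$, $N\in\N$, form a tight sequence of $(0,\infty)^2$-valued random
  variables.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Suppose that $N\kappa_H^N\to\kappa$, $N\alpha^N\to\alpha$,
$Nb\beta_H^N\to\beta$ and $F_0^N\Longrightarrow X_0$ in $l^1_\sigma$ as $N\to\infty$. Then
the system
\begin{equation}\label{eq:X}
\begin{split}
  dX_t(i)={}&\kappa\sum_{j\in\D}m(i,j)\frac{a-X_t(i)}{a-X_t(j)}\big(X_t(j)-X_t(i)\big)\,dt
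   -\alpha X_t(i)(1-X_t(i))\,dt\\
  &+\sqrt{\beta(a-X_t(i))X_t(i)(1-X_t(i))}\,dW_t(i),\qquad i\in\D,
\end{split}
\end{equation}
driven by independent Brownian motions $W(i)$, has a unique strong solution in $[0,1]^\D$, and
\begin{equation}
  (F^N_{tN})_{t\ge0}\Longrightarrow(X_t)_{t\ge0}
  \quad\text{in }C([0,\infty),l^1_\sigma)\text{ as }N\to\infty.
\end{equation}
\end{theorem}

This contains the main result of HJM, their Theorem~2.3. Indeed, they assume
$K(\eta-\rho)>\lambda>\nu$, which gives (i). They assume that all seven rates are $O(1/N)$
and that $\iota_H^N\ge\frac32\beta_H^N$, which gives (ii). They also assume that
$\E\|(H_0^N+P_0^N)^4+(H_0^N)^{-2}+(P_0^N)^{-1}\|_\sigma$ is bounded in $N$, which gives (iii)
by Markov's inequality. Their other hypotheses are not needed. Among these are
$\gamma\ge2\delta$, the lower bound on the immigration of predators, and the symmetry of $m$.

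\subsection{Many-demes limit}
The mean-field version of \eqref{eq:X} is the McKean--Vlasov equation
\begin{equation}\label{eq:Z}
  dZ_t=\Big[\kappa(a-Z_t)\Big((a-Z_t)\E\big[\tfrac{1}{a-Z_t}\big]-1\Big)-\alpha Z_t(1-Z_t)\Big]dt
  +\sqrt{\beta(a-Z_t)Z_t(1-Z_t)}\,dW_t.
\end{equation}
Its long-term behavior is described by Theorem~2.4 of HJM, which we restate.

\begin{theorem}\label{thm:longterm}
Let $\alpha,\beta,\kappa>0$ and $a>1$, let $W$ be an $(\mathcal F_t)$-Brownian motion, and
let $Z_0$ be $\mathcal F_0$-measurable with values in $[0,1]$. Then \eqref{eq:Z} has a unique
solution in $[0,1]$. If $\E[Z_0]\in\{0,1\}$, this solution is constant. If $\E[Z_0]\in(0,1)$,
then, as $t\to\infty$,
\begin{itemize}
\item[(i)] $\E[Z_t]\to0$ if $\alpha>\beta$, and $\E[Z_t]\to1$ if $\alpha<\beta$;
\item[(ii)] if $\alpha=\beta$, the law of $Z_t$ converges weakly to the law on $(0,1)$ whose
  density $\psi(z)$ is proportional to $z^{k_0-1}(1-z)^{k_1-1}(a-z)$, where
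  \[
    k_0:=\tfrac{2\kappa}{\beta}(a\theta_0-1),\qquad
    k_1:=\tfrac{2\kappa}{\beta}\big(1-(a-1)\theta_0\big),\qquad
    \theta_0:=\E\big[\tfrac{1}{a-Z_0}\big].
  \]
\end{itemize}
\end{theorem}

\section{Convergence of the defender frequencies}\label{sec:convergence}
The core of the proof is Proposition~\ref{prop:equilibrium}, which shows that the prey
populations stay away from zero and follow $h_\infty(F^N)$. It allows us to close the equation
for $F^N$, after which the argument is standard.

\subsection{Setting}\label{sec:setting}
In this section Assumption~\ref{ass} is in force, and all processes are defined on one
probability space. We normalize $\sum_i\sigma_i=1$. By \eqref{eq:sigma} and Jensen's
inequality, every $z\in[0,\infty)^\D$ satisfies
\begin{equation}\label{eq:norms}
  \|mz\|_\sigma\le c\|z\|_\sigma,\qquad
  z_i+(mz)(i)\le\tfrac{1+c}{\sigma_i}\|z\|_\sigma,\qquad
  \|z\|_\sigma^2\le\|z^2\|_\sigma.
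\end{equation}
We pass to the evolutionary time scale and suppress $N$. Thus $A_t,C_t,H_t,P_t,F_t$ stand for
$A^N_{tN},\ldots,F^N_{tN}$, and the Brownian motions are $B^A_t:=N^{-1/2}W^{A,N}_{tN}$ and
likewise $B^C$ and $B^P$. A hat denotes a rescaled rate: $\hat\kappa_H:=N\kappa_H^N$,
$\hat\alpha:=N\alpha^N$, and so on. All rescaled rates lie in $[0,L]$.

\subsection{Preliminaries}
\begin{lemma}\label{lem:HPF}
Almost surely $H_t(i)>0$ for all $t\ge0$ and $i\in\D$. There are Brownian motions $B^H(i)$ and
$B^F(i)$, independent of each other, across demes and of $B^P$, such that in every deme
\begin{align}
  dH&=NH\big(\lambda-\tfrac{\lambda}{K}H-\delta P\big)dt
     +\big[\hat\kappa_H(mH-H)-\hat\alpha FH+\hat\iota_H\big]dt
     +\sqrt{\hat\beta_HH}\,dB^H,\label{eq:H}\\
  dP&=NP\big(-\nu-\gamma P+(\eta-\rho F)H\big)dt
     +\big[\hat\kappa_P(mP-P)+\hat\iota_P\big]dt
     +\sqrt{\hat\beta_PP}\,dB^P,\label{eq:P}\\
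  dF&=\hat\mu\,dt+\hat g\,dB^F,\label{eq:F}
\end{align}
where $\hat g:=(\hat\beta_HF(1-F)/H)^{1/2}$ and
\[
  \hat\mu(i):=\hat\kappa_H\sum_{j\in\D}m(i,j)\frac{H(j)}{H(i)}\big(F(j)-F(i)\big)
  -\hat\alpha F(i)(1-F(i)).
\]
\end{lemma}
\begin{proof}
Put $dB^H:=\sqrt F\,dB^A+\sqrt{1-F}\,dB^C$ and $dB^F:=\sqrt{1-F}\,dB^A-\sqrt F\,dB^C$. By
L\'evy's characterization these are independent Brownian motions. Fix a deme. Up to the first
zero $\zeta$ of $H$ in this deme, \eqref{eq:H} and \eqref{eq:P} follow directly from
\eqref{eq:ACP}. We show $\zeta=\infty$ by the argument of \citet{McKean1969}. Since
$\hat\iota_H\ge\hat\beta_H/2$, the drift of $\ln H$ on $[0,\zeta)$ is at least
$-N(\frac\lambda KH+\delta P)-2L$, which is bounded on bounded time intervals. On
$\{\zeta<\infty\}$ the local martingale part of $\ln H$ would thus tend to $-\infty$ as
$t\uparrow\zeta$. This has probability zero for a time-changed Brownian motion.

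Now apply It\^o's formula to $F=A/(A+C)$. The second-order terms cancel, so that
$dF=(C\,dA-A\,dC)/H^2$. In this expression all drift terms that act on $A$ and $C$ at the same
per capita rate cancel too, and what remains is \eqref{eq:F}.
\end{proof}

The next lemma is the only moment bound that we need.

\begin{lemma}\label{lem:moment}
For every $T>0$ we have $\sup_N\E\int_0^T\|(H_t+P_t)^2\|_\sigma\,dt<\infty$.
\end{lemma}
\begin{proof}
Put $S:=\eta H+\delta P$ and $c_1:=\frac12\min\{\frac{\lambda}{K\eta},\frac\gamma\delta\}$.
By \eqref{eq:H} and \eqref{eq:P}, the terms in $HP$ contribute $-N\delta\rho FHP\le0$ to the
drift of $S$. Hence this drift is at most
\[
  N(\lambda S-c_1S^2)+L\,mS+L(\eta+\delta),
\]
and $d\langle S\rangle\le L(\eta+\delta)S\,dt$ in every deme. Let
$\tau_k:=T\wedge\inf\{t:\int_0^t\|S_s\|_\sigma\,ds\ge k\}$. Up to time $\tau_k$, the martingale
part of $S(i)$ has bounded quadratic variation. We take expectations, use $S_{\tau_k}(i)\ge0$,
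sum over $i$ with weights $\sigma_i$ and divide by $N\ge1$. This yields
\[
  c_1\E\int_0^{\tau_k}\|S_t^2\|_\sigma\,dt
  \le\E\|S_0\|_\sigma+L(\eta+\delta)T+(\lambda+Lc)\,\E\int_0^{\tau_k}\|S_t\|_\sigma\,dt<\infty.
\]
By Young's inequality, the last summand is at most half of the left-hand side plus
$(\lambda+Lc)^2T/(2c_1)$. Absorb it and let $k\to\infty$, noting that $\tau_k\uparrow T$ by
\eqref{eq:state}.
\end{proof}

For uniqueness we use a familiar form of the argument of \citet{YW1971}.

\begin{lemma}\label{lem:YW}
Let $d\xi_t=r_t\,dt+dM_t$, where $\xi$ and $r$ are bounded and $M$ is a continuous local
martingale with $d\langle M\rangle_t\le k|\xi_t|\,dt$ for some constant $k$. Then
$\E|\xi_t|=\E|\xi_0|+\int_0^t\E[\sgn(\xi_s)r_s]\,ds$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Apply It\^o's formula to $f_\eps(x):=\sqrt{x^2+\eps^2}$ and take expectations. The functions
$f_\eps'(x)$ and $|x|f_\eps''(x)$ are bounded by $1$. As $\eps\to0$ they converge pointwise to
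$\sgn(x)$ and $0$, respectively. Dominated convergence gives the claim.
\end{proof}

\subsection{Convergence of the prey populations to equilibrium}
\begin{proposition}\label{prop:equilibrium}
Put $\Delta_t:=H_t-h_\infty(F_t)$. For all $T>0$ and $i\in\D$ we have
\begin{equation}\label{eq:claims}
  \lim_{\eps\to0}\limsup_{N\to\infty}\P\Big[\inf_{t\le T}H_t(i)<\eps\Big]=0
  \qquad\text{and}\qquad
  \lim_{N\to\infty}\E\int_0^T\|\Delta_t\|_\sigma\,dt=0.
\end{equation}
\end{proposition}
\begin{proof}
Fix $i$, $T$ and a level $R>1$. The constants in this proof may depend on all three.

\smallskip\noindent\emph{Step 1: The Lyapunov function.}
Let $\phi(s):=s-1-\ln s$. For $(h,p,x)\in(0,\infty)^2\times[0,1]$ define
\[
  u(h,p,x):=(\eta-\rho x)\,h_\infty(x)\,\phi\Big(\frac{h}{h_\infty(x)}\Big)
  +\delta\,p_\infty(x)\,\phi\Big(\frac{p}{p_\infty(x)}\Big)\ge0,
\]
and write $\tilde h:=h-h_\infty(x)$ and $\tilde p:=p-p_\infty(x)$. By \eqref{eq:equilibrium},
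the drift of order $N$ in \eqref{eq:H}--\eqref{eq:F} is $N$ times the vector field
\[
  v(h,p,x):=\Big(-h\big(\tfrac\lambda K\tilde h+\delta\tilde p\big),\;
  p\big((\eta-\rho x)\tilde h-\gamma\tilde p\big),\;0\Big).
\]
Since $\partial_hu=(\eta-\rho x)\tilde h/h$ and $\partial_pu=\delta\tilde p/p$, we get
\begin{equation}\label{eq:volterra}
  \nabla u\cdot v=-(\eta-\rho x)\tfrac\lambda K\tilde h^2-\delta\gamma\tilde p^2.
\end{equation}
The functions $\eta-\rho x$, $h_\infty$ and $p_\infty$ are smooth and positive near $[0,1]$,
and $\phi$ tends to infinity at $0$ and at $\infty$. So $\{u\le R\}$ is contained in a box
$Q:=[1/\ell,\ell]^2\times[0,1]$ with $\ell=\ell(R)$, and $u$ is smooth near $Q$. Because
$\phi(1)=\phi'(1)=0$, both $u$ and its full gradient vanish at the points
$(h_\infty(x),p_\infty(x),x)\in Q$. The Hessian of $u$ in $(h,p)$ is diagonal with positive
entries. Taylor's theorem in $(h,p)$ therefore shows that, on $Q$, $u$ lies between two
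positive multiples of $\tilde h^2+\tilde p^2$, and $|\nabla u|^2$ is at most a multiple of
$\tilde h^2+\tilde p^2$. Together with \eqref{eq:volterra} this gives
\begin{equation}\label{eq:local}
  \tilde h^2+|\nabla u|^2\le c_2u
  \qquad\text{and}\qquad
  \nabla u\cdot v\le-u/c_2\qquad\text{on }Q.
\end{equation}

\smallskip\noindent\emph{Step 2: It\^o's formula for $u^2$.}
Let $\Xi_t:=(H_t(i),P_t(i),F_t(i))$ and $U_t:=u(\Xi_t)$, where $u:=\infty$ if $p=0$. Then $U$
is a continuous $[0,\infty]$-valued process. Put
\[
  \Omega_0:=\{U_0\le\sqrt R\},\qquad
  \tau:=T\wedge\inf\{t:U_t\ge R\},\qquad
  Y_t:=1+\|H_t+P_t\|_\sigma.
\]
On $\Omega_0$ and for $t\le\tau$ we have $\Xi_t\in Q$, so $H_t(i)$, $1/H_t(i)$ and $P_t(i)$ are
at most $\ell$. By Lemma~\ref{lem:HPF} and \eqref{eq:norms}, the drift of $\Xi$ then differs
from $Nv(\Xi_t)$ by at most $c_3Y_t$, and its diffusion coefficients are bounded by $c_3$.
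It\^o's formula and \eqref{eq:local} show that the drift of $U$ is at most
$-NU_t/c_2+c_4Y_t$ and that $d\langle U\rangle_t\le c_4U_t\,dt$. As $Y_t\ge1$, the drift of
$U^2$ is at most
\[
  -\frac{2N}{c_2}U_t^2+3c_4U_tY_t\le-\frac{N}{c_2}U_t^2+\frac{c_5}{N}Y_t^2,
\]
by Young's inequality. The martingale part of $U^2$ has bounded quadratic variation up to time
$\tau$, and $\E\int_0^TY_t^2\,dt$ is bounded in $N$ by Lemma~\ref{lem:moment} and
\eqref{eq:norms}. We conclude that
\begin{equation}\label{eq:key}
  \E\Big[\1_{\Omega_0}\Big(U_\tau^2+\frac{N}{c_2}\int_0^\tau U_t^2\,dt\Big)\Big]
  \le R+\frac{c_6}{N}.
\end{equation}

\smallskip\noindent\emph{Step 3: Removing the localization.}
Let $\Gamma:=\Omega_0\cap\{\sup_{t\le T}U_t<R\}$. On $\Omega_0\setminus\Gamma$ we have
$U_\tau^2=R^2$, so \eqref{eq:key} yields
\[
  \limsup_{N\to\infty}\P[\Gamma^c]\le\sup_N\P[U_0>\sqrt R]+\frac1R.
\]
The right-hand side tends to $0$ as $R\to\infty$, by the tightness in
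Assumption~\ref{ass}(iii). On $\Gamma$ we have $\inf_{t\le T}H_t(i)\ge1/\ell(R)$, which proves
the first claim. On $\Gamma$ we also have $\tau=T$, so \eqref{eq:local} and \eqref{eq:key} give
$\E[\1_\Gamma\int_0^T\Delta_t(i)^4\,dt]=O(1/N)$. Letting first $N$ and then $R$ tend to
infinity, we see that $\Delta(i)\to0$ in measure on $[0,T]\times\Omega$. Since $i$ was
arbitrary, $\Delta\to0$ in measure with respect to the finite measure
$\sigma\otimes dt\otimes\P$ on $\D\times[0,T]\times\Omega$. By Lemma~\ref{lem:moment},
$\Delta$ is bounded in $L^2$ of this measure. Hence it tends to $0$ in $L^1$, which is the
second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Write \eqref{eq:X} as $dX_t(i)=\mu_i(X_t)\,dt+g(X_t(i))\,dW_t(i)$. On $[0,1]^\D$ the norm
$\|\cdot\|_\sigma$ induces the product topology, and $\mu_i$ and $g$ are bounded and continuous.

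\smallskip\noindent\emph{Step 1: Closing the equation.}
Put $G:=h_\infty(F)$, which is bounded above and away from zero. By \eqref{eq:hp}, replacing
$H$ by $G$ and $(\hat\kappa_H,\hat\alpha,\hat\beta_H)$ by $(\kappa,\alpha,\beta/b)$ turns
$\hat\mu(i)$ into $\mu_i(F)$ and $\hat g(i)$ into $g(F(i))$. The identities
\[
  \frac{H(j)}{H(i)}-\frac{G(j)}{G(i)}=\frac{1}{H(i)}\Big(\Delta(j)-\frac{G(j)}{G(i)}\Delta(i)\Big),
  \qquad
  \frac1{H(i)}-\frac1{G(i)}=-\frac{\Delta(i)}{H(i)G(i)}
\]
and \eqref{eq:norms} therefore imply, with a constant $c_7$ depending on $i$, that
\[
  |\hat\mu_t(i)-\mu_i(F_t)|+|\hat g_t(i)^2-g(F_t(i))^2|
  \le c_7\Big(|\hat\kappa_H-\kappa|+|\hat\alpha-\alpha|+|\hat\beta_H-\tfrac\beta b|
  +\frac{\|\Delta_t\|_\sigma}{H_t(i)}\Big).
\]
By Proposition~\ref{prop:equilibrium}, the integral of the right-hand side over $[0,T]$ tends
to $0$ in probability. Since $(\hat g-g)^2\le|\hat g^2-g^2|$, the quadratic variation of
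$\int(\hat g(i)-g(F(i)))\,dB^F(i)$ on $[0,T]$ tends to $0$ in probability as well. Thus
\eqref{eq:F} becomes
\begin{equation}\label{eq:closed}
  F_t(i)=F_0(i)+\int_0^t\mu_i(F_s)\,ds+M^N_t(i)+e^N_t(i),\qquad
  M^N_t(i):=\int_0^tg(F_s(i))\,dB^F_s(i),
\end{equation}
where $\sup_{t\le T}|e_t^N(i)|\to0$ in probability for all $i$ and $T$.

\smallskip\noindent\emph{Step 2: Limit points.}
The two integrals in \eqref{eq:closed} have bounded integrands, so they are tight in
$C([0,\infty),\R)$ by Kolmogorov's criterion. Hence each coordinate $F(i)$ is tight, and $F$ is
tight in $C([0,\infty),[0,1])^\D=C([0,\infty),[0,1]^\D)$. Let $X$ be a limit along a
subsequence and put $M_t(i):=X_t(i)-X_0(i)-\int_0^t\mu_i(X_s)\,ds$. By \eqref{eq:closed},
$(F,M^N)\Longrightarrow(X,M)$ along this subsequence. The martingales $M^N_t(i)$ and
$M_t^N(i)M_t^N(j)-\1_{i=j}\int_0^tg(F_s(i))^2\,ds$ are bounded in $L^2$ for fixed $t$,
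uniformly in $N$. So the martingale property passes to the limit. That is, the $M(i)$ are
martingales in the filtration of $X$, with
$d\langle M(i),M(j)\rangle=\1_{i=j}\,g(X(i))^2\,dt$. Take independent Brownian motions
$\tilde W(i)$ that are independent of $X$, and define
\[
  dW(i):=\1_{g(X(i))>0}\,g(X(i))^{-1}\,dM(i)+\1_{g(X(i))=0}\,d\tilde W(i).
\]
By L\'evy's characterization the $W(i)$ are independent Brownian motions, and
$dM(i)=g(X(i))\,dW(i)$. So every limit point is a weak solution of \eqref{eq:X} with the
prescribed initial law.

\smallskip\noindent\emph{Step 3: Uniqueness} \citep[cf.][]{SS1980}.
The functions $(s,s')\mapsto\frac{a-s}{a-s'}(s'-s)$ and $g^2$ are Lipschitz continuous on
$[0,1]^2$ and $[0,1]$, respectively. Hence, for all $x,y\in[0,1]^\D$ and $i\in\D$,
\[
  |\mu_i(x)-\mu_i(y)|\le c_8\big(|x_i-y_i|+(m|x-y|)(i)\big),\qquad
  \big(g(x_i)-g(y_i)\big)^2\le c_8|x_i-y_i|,
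\]
where $c_8$ does not depend on $i$. Let $X$ and $X'$ solve \eqref{eq:X} with the same initial
value and the same Brownian motions. Lemma~\ref{lem:YW}, applied to each $X(i)-X'(i)$, and
\eqref{eq:norms} give
\[
  \E\|X_t-X'_t\|_\sigma\le c_8(1+c)\int_0^t\E\|X_s-X_s'\|_\sigma\,ds.
\]
So $X=X'$ by Gronwall's lemma. The Yamada--Watanabe theorem states that, for a given initial
law, weak existence and pathwise uniqueness imply strong existence and uniqueness in law. It
holds for equations in Polish spaces, and in particular for countable systems
\citep[Theorem~1.5, Lemma~2.10 and Proposition~2.13]{Kurtz2014}. Thus \eqref{eq:X} has a unique
strong solution, and all limit points in Step~2 have its law. This proves the convergence.
\end{proof}

\section{Long-term behavior in the many-demes limit}\label{sec:longterm}
HJM observed that $\E[1/(a-Z_t)]$ is monotone in $t$. They identified its limit by a comparison
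with stationary diffusions and an inequality for Beta integrals. We start from the same
observation and identify the limit by a variance estimate.

\subsection{Setting}
We work under the hypotheses of Theorem~\ref{thm:longterm}. Put $I:=[\frac1a,\frac1{a-1}]$ and
$q(y):=(ay-1)(1-(a-1)y)$. The polynomial $q$ vanishes at the endpoints of $I$ and is positive
between them. The map $z\mapsto y=1/(a-z)$ is a diffeomorphism from $[0,1]$ onto $I$, and
$q(y)=y^2z(1-z)$. By It\^o's formula, $Z$ solves \eqref{eq:Z} if and only if $V:=1/(a-Z)$ solves
\begin{equation}\label{eq:V}
  dV_t=\big[\kappa(\theta_t-V_t)+(\beta-\alpha)q(V_t)\big]dt+\sqrt{\beta V_tq(V_t)}\,dW_t
\end{equation}
with $\theta_t=\E[V_t]$.

\subsection{Proof of Theorem \ref{thm:longterm}}
\begin{proof}[Proof of Theorem \ref{thm:longterm}]
\emph{Step 1: Existence and uniqueness.}
First let $\theta\colon[0,\infty)\to I$ be any continuous function, and extend the coefficients
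of \eqref{eq:V} to $\R$ by keeping them constant to the left and to the right of $I$. An SDE
with bounded continuous coefficients has a weak solution \citep[Theorem~IV.2.2]{IW1989}. This
solution stays in $I$, because outside $I$ the noise vanishes and the drift does not point away
from $I$. If $V$ and $\bar V$ are solutions for $\theta$ and $\bar\theta$ with the same $V_0$
and $W$, then Lemma~\ref{lem:YW} and Gronwall's lemma give
\[
  \E|V_t-\bar V_t|\le\kappa e^{c_9t}\int_0^t|\theta_s-\bar\theta_s|\,ds.
\]
By the Yamada--Watanabe theorem there is thus a unique strong solution $V^\theta$. The same
estimate shows that, for each $T$, some iterate of the map $\theta\mapsto\E[V^\theta_\cdot]$ is
a contraction of $C([0,T],I)$. So this map has exactly one fixed point, and \eqref{eq:Z} has
exactly one solution. If $\E[Z_0]\in\{0,1\}$, the constant process is a solution.

From now on let $\E[Z_0]\in(0,1)$ and $\theta_t=\E[V_t]$. Then $\theta_0$ lies in the interior
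of $I$, and \eqref{eq:V} gives
\begin{equation}\label{eq:theta}
  \theta_t'=(\beta-\alpha)\,\E[q(V_t)].
\end{equation}

\smallskip\noindent\emph{Step 2: The case $\alpha\ne\beta$.}
By \eqref{eq:theta}, $\theta_t$ converges monotonically to some $\theta_\infty\in I$, and
$\int_0^\infty\E[q(V_t)]\,dt<\infty$. The variance $w_t:=\Var(V_t)$ satisfies
\[
  w_t'=-2\kappa w_t+\E\big[\big(2(\beta-\alpha)(V_t-\theta_t)+\beta V_t\big)q(V_t)\big]
  \le-2\kappa w_t+c_{10}\,\E[q(V_t)],
\]
so $\int_0^\infty w_t\,dt<\infty$. As $q$ is quadratic, $q(\theta_t)=\E[q(V_t)]+a(a-1)w_t$. This
function of $t$ is therefore integrable on $[0,\infty)$, which forces $q(\theta_\infty)=0$. By
monotonicity, $\theta_\infty=\frac1a$ if $\alpha>\beta$, and $\theta_\infty=\frac1{a-1}$ if
$\alpha<\beta$. Part (i) follows, since $Z\le a^2(V-\frac1a)$ and
$1-Z\le a^2(\frac1{a-1}-V)$.

\smallskip\noindent\emph{Step 3: The case $\alpha=\beta$.}
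Now $\theta_t=\theta_0$ for all $t$. So $Z$ is a diffusion with generator
$\mathcal Gf:=\mu f'+\frac12g^2f''$, $f\in C^2([0,1])$, where
$\mu(z):=\kappa(a-z)((a-z)\theta_0-1)-\beta z(1-z)$ and $g(z)^2=\beta(a-z)z(1-z)$. The function
$g^2\psi$ is a multiple of $z^{k_0}(1-z)^{k_1}(a-z)^2$ with $k_0,k_1>0$. It vanishes at $0$ and
$1$, and its logarithmic derivative is
\[
  \frac{k_0}{z}-\frac{k_1}{1-z}-\frac{2}{a-z}=\frac{2\mu(z)}{g(z)^2}.
\]
Hence $\int_0^1\psi\,\mathcal Gf\,dz=\frac12[g^2\psi f']_0^1=0$ for all $f\in C^2([0,1])$.

We apply Echeverr\'ia's theorem \citep[Theorem~4.9.17]{EK1986}. It concerns an operator on the
continuous functions on a compact metric space whose domain is a dense algebra and which
satisfies the positive maximum principle. If a probability measure annihilates the range of
such an operator, then the martingale problem has a stationary solution with this measure as
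its marginal. Here the maximum principle holds because $g(0)=g(1)=0$ and
$\mu(0)\ge0\ge\mu(1)$. By uniqueness in law, the diffusion started with density $\psi$ is
therefore stationary.

Let $\bar Z$ be this stationary diffusion, driven by $W$ on an enlarged probability space, and
put $\bar V:=1/(a-\bar Z)$. By \eqref{eq:V}, the drift of $V-\bar V$ is $-\kappa(V-\bar V)$.
Lemma~\ref{lem:YW} now yields $\E|V_t-\bar V_t|=e^{-\kappa t}\E|V_0-\bar V_0|\to0$, which
proves (ii).
\end{proof}

\end{document}
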